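\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\kn}{$K3^{[n]}$-type}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bref}[2]{\textup{\textbf{#1~\ref{#2}}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{defi}{Definition}

\title[Non-symplectic automorphisms and the Conway group]{Non-symplectic automorphisms of Hyperk\"ahler manifolds and the Conway group}
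\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A finite group of symplectic automorphisms of a $K3$ surface is a subgroup of the Mathieu group $M_{23}$. This theorem of Mukai \cite{muk}, reproved with lattices by Kondo \cite{kon}, was carried over to higher dimension in Mongardi's thesis \cite[Sections 7.2 and 7.3]{tesi}: a finite group of symplectic automorphisms of a manifold of \kn\ embeds in Conway's group $Co_1$, provided it acts trivially on the discriminant group of the second cohomology.

The proviso turned out to be superfluous (\cite{mon}, \cite{fwz1}), and the converse is now understood as well. Huybrechts \cite{huy} and Mongardi \cite{mon} showed that a subgroup of $Co_0$ occurs for some $n$ if the rank of its invariant lattice is at least $4$ and exceeds the length of its discriminant group. H\"ohn and Mason \cite{hm4} classified the groups for $n=2$. Recently Fu, Wang and Zheng \cite{fwz2} proved Mongardi's conjecture that the above condition is necessary.

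All of these results concern groups which are both finite and symplectic. For finite non-symplectic groups there are computer classifications, for instance by Brandhorst and Hofmann \cite{bh} on $K3$ surfaces and by Wawak \cite{waw} for the extensions of the maximal symplectic groups in dimension $4$. McMullen \cite{mcm} found automorphisms of non-projective $K3$ surfaces which act with infinite order on the symplectic form. Oguiso \cite{ogu} then proved that the automorphism group of a Hyperk\"ahler manifold with negative definite Picard lattice is finite, or an extension of $\Z$ by a finite group. We show that the Conway group governs these non-symplectic groups too, and we determine which of Oguiso's extensions occur in \kn.

\subsection*{Overview of the results}

Let $X$ be a manifold of \kn, $n\geq2$. For a group $G\subset\Bir(X)$ we call the subgroup $G_0$ preserving the symplectic form its \emph{symplectic part}. We consider all groups whose symplectic part is finite. For them $G/G_0$ is a finite or infinite cyclic group. Even when finite, such a group need not embed in $Co_1$, see \bref{Example}{ex:19}. The following notion of P.~Hall \cite{hall} takes the place of isomorphism.

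\begin{defi}
Two groups $G$ and $\Gamma$ are \emph{isoclinic} if there are isomorphisms $G/Z(G)\cong\Gamma/Z(\Gamma)$ and $[G,G]\cong[\Gamma,\Gamma]$ which are compatible with the commutator maps.
\end{defi}

Our first result removes the word ``symplectic'' from Mongardi's theorem, which is the case $G=G_0$.

\begin{mthm}\label{thm:A}
Let $X$ be a manifold of \kn\ and let $G\subset\Aut(X)$ be a group with finite symplectic part. Then $G_0$ embeds in $Co_1$ in such a way that the conjugation action on $G_0$ of every element of $G$ is induced by an element of $Co_1$. Moreover the following hold:
\begin{enumerate}
\item $G$ is isoclinic to a subgroup of $Co_1$ containing $G_0$. In particular every finite group of automorphisms of $X$ is isoclinic to a subgroup of $Co_1$.
\item If $G$ is infinite, it embeds in $Co_1\times\Z$.
\end{enumerate}
The same is true for $G\subset\Bir(X)$ if $G_0$ is finite and discriminant preserving.
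\end{mthm}

For infinite groups there is an exact converse. Let $\Lambda$ be the Leech lattice.

\begin{defi}
Let $H\subset Co_0$ be a subgroup and let $\gamma\in Co_0$ normalize $H$. Let $t$ be the rank of the invariant lattice $\Lambda^H$ and let $A$ be its discriminant group. The couple $(H,\gamma)$ is \emph{admissible} if the following hold:
\begin{itemize}
\item[(a)] $t\geq5$.
\item[(b)] $A$ is generated by fewer than $t$ elements.
\item[(c)] If $t=5$ and the $3$-part of $A$ is $(\Z/3)^4$, then $\gamma$ acts on this $3$-part with determinant $1$.
\end{itemize}
\end{defi}

Given (a) and (b), condition (c) concerns a single $Co_0$-orbit of invariant lattices.

\begin{mthm}\label{thm:B}
An infinite group acts faithfully by automorphisms, with finite symplectic part, on a manifold of \kn\ for some $n\geq2$ if and only if it is isomorphic to $H\rtimes_\gamma\Z$ for an admissible couple $(H,\gamma)$. In this case it acts for infinitely many $n$.
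\end{mthm}

Together with the known finite case, this gives a classification with no hypothesis on the group.

\begin{mcor}\label{cor:C}
If $X$ is of \kn\ and $\Pic(X)$ is negative definite, then $\Aut(X)$ embeds in $Co_1\times\Z$. The groups acting faithfully on some such manifold are exactly the following:
\begin{itemize}
\item the subgroups $H\subset Co_0$ satisfying $t\geq4$ and \textup{(b)},
\item the groups $H\rtimes_\gamma\Z$ with $(H,\gamma)$ admissible.
\end{itemize}
\end{mcor}

Finite symplectic groups do not need the whole of $Co_1$. By \cite[Theorem 1.2 and Section 3.2]{fwz2} each of them fixes a Leech vector of square $-6$, hence lies in $Co_3$. This changes once non-symplectic automorphisms are allowed.

\begin{mthm}\label{thm:D}
In \bref{Theorem}{thm:A}\textup{(1)} the group $Co_1$ cannot be replaced by any of its proper subgroups.
\end{mthm}

One question is left open. For finite $G$ we do not know whether the embedding of $G_0$ always extends to a homomorphism $G\to Co_1$. This would embed $G$ in $Co_1\times G/G_0$, as happens for infinite $G$.

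\subsection*{Structure of the paper}

\bref{Section}{sec:hk} recalls the geometric results we need. \bref{Section}{sec:lat} contains the lattice theory. Its first point is that a homomorphism to $Co_0$ is determined up to conjugation by its co-invariant lattice. \bref{Theorem}{thm:A} is deduced from this in \bref{Section}{sec:spor}. In \bref{Section}{sec:conv} we construct automorphisms of infinite order by means of the Howe--Moore theorem, and we prove \bref{Theorem}{thm:B} and \bref{Corollary}{cor:C}. \bref{Section}{sec:ex} gives examples and the proof of \bref{Theorem}{thm:D}.

\subsection*{Notations}

Lattices are even and nondegenerate. The discriminant group $R^\vee/R$ of $R$ is $A_R$, its $p$-part is $A_{R,p}$, and $l(\cdot)$ is the least number of generators. We put $R_p=R\otimes\Z_p$, and $\dv_R(v)$ is the positive generator of $(v,R)$. If $H$ acts on $R$, then $T_H(R)$ is the invariant lattice and $S_H(R)=T_H(R)^\perp$ is the co-invariant lattice. For $R=H^2(X,\Z)$ we write $T_H(X)$ and $S_H(X)$. A group of isometries of $R$ is \emph{discriminant preserving} if it acts trivially on $A_R$.

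The Leech lattice is taken negative definite, $Co_0=O(\Lambda)$ and $Co_1=Co_0/\pm1$. The Mukai lattice is $L'=U^4\oplus E_8(-1)^2$.

We use Nikulin's gluing \cite[Sections 1.5 and 1.6]{nik} without further mention. If $S$ and $T$ are orthogonal complements of each other in a unimodular lattice, then $A_S$ and $A_T$ are identified, with opposite forms. A pair of isometries of $S$ and $T$ extends to the unimodular lattice if and only if the two agree on this group.

Groups act on cohomology by push-forward, and $\chi\colon\Bir(X)\to\C^*$ is the character on the symplectic form $\sigma_X$.

\section{Hyperk\"ahler manifolds}\label{sec:hk}

\subsection{The Torelli theorem and the K\"ahler cone}

Fix a primitive vector $v\in L'$ of square $2n-2\geq 2$ and put $L=v^\perp$. A manifold $X$ of \kn\ has a distinguished $O(L')$-orbit of primitive embeddings $H^2(X,\Z)\to L'$, invariant under parallel transport \cite[Section 9]{mar}. By a \emph{marking} we always mean an isometry $H^2(X,\Z)\cong L$ belonging to this orbit. Markings exist, since $O(L')$ is transitive on primitive vectors of given square.

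\begin{defn}\label{defn:wall}
A primitive vector $D\in L$ of negative square is a \emph{wall divisor} if there is $\rho\in(\Q v+\Q D)\cap L'$, not in $\Q v$, with $\rho^2\geq-2$ and $0\leq(\rho,v)\leq v^2/2$.
\end{defn}

Wall divisors have bounded square. Indeed $v^2\rho-(\rho,v)v$ is a nonzero integral multiple of $D$, and its square is bounded below in terms of $n$.

The following gathers results of Huybrechts, Markman and Verbitsky (see \cite[Theorem 1.3, Sections 2 and 9]{mar}, and \cite[Section 7.1]{tesi} for faithfulness) and the description of the K\"ahler cone in \cite{bm}, \cite{bht} and \cite{cone}.

\begin{thm}\label{thm:torelli}
The following hold:
\begin{enumerate}
\item Every $\sigma\in L\otimes\C$ with $\sigma^2=0$ and $(\sigma,\overline\sigma)>0$ is the period of a marked manifold $X$ of \kn.
\item The monodromy operators are the isometries of $L$ which preserve the orientation of positive $3$-spaces and act as $\pm1$ on $A_L$. The group $\Bir(X)$ acts faithfully by monodromy operators.
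\item A monodromy operator preserving the Hodge structure preserves the positive cone. If it preserves the K\"ahler cone, it is induced by an automorphism.
\item The K\"ahler cone is a connected component of the complement, in the positive cone, of the hyperplanes orthogonal to the wall divisors in $\Pic(X)$.
\end{enumerate}
\end{thm}

\subsection{Automorphisms and cohomology}

The next lemma is due to Oguiso \cite{ogu}. We include its short proof.

\begin{lem}\label{lem:cyclic}
The group $\chi(\Bir(X))$ is cyclic. If $\delta=\chi(f)$ has infinite order, then $\delta$ has Galois conjugates $\overline\delta$, $\lambda$ and $\lambda^{-1}$, where $\lambda>1$ is real.
\begin{proof}
The values of $\chi$ are algebraic integers of modulus $1$ and degree at most $23$. If all of them are roots of unity, the image is finite, hence cyclic.

Suppose that $\delta=\chi(f)$ has infinite order. Since $H^{1,1}(X,\R)$ is Lorentzian, an element of $\Bir(X)$ has at most one eigenvalue of modulus greater than $1$. This eigenvalue is simple and positive, and has a real isotropic eigenvector of type $(1,1)$. By Kronecker's theorem $f$ has such an eigenvalue $\lambda$, and $\lambda=\tau(\delta)$ for some automorphism $\tau$ of $\overline\Q$. Then $\lambda^{-1}=\tau(\overline\delta)$.

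Thus $\delta$ is a simple eigenvalue, so the line $\C\sigma_X$ is defined over $\overline\Q$, and $\tau$ sends it to the $\lambda$-eigenline of $f$. Every $g\in\Bir(X)$ acts on the latter by $\tau\chi(g)$. This number is positive, because the line meets the boundary of the positive cone. If it exceeds $1$ it is the spectral radius of $g$, and only finitely many characteristic polynomials have spectral radius below a given bound. So $\tau$ maps $\chi(\Bir(X))$ isomorphically onto a discrete subgroup of $\R_{>0}$.
\end{proof}
\end{lem}

We use Mongardi's theorem in the following form.

\begin{thm}\label{thm:known}
Let $H\subset\Bir(X)$ be a finite symplectic group and let $S=S_H(X)$.
\begin{enumerate}
\item If $H$ is discriminant preserving, there are an embedding $\iota\colon H\to Co_0$ and an $H$-equivariant isometry $S\cong S_{\iota(H)}(\Lambda)$. Moreover $\rk S\leq20$, so $-1\notin\iota(H)$.
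\item If $H\subset\Aut(X)$, then $H$ is discriminant preserving, $S$ contains no wall divisor, and $\rk S+l(A_S)<24$.
\item Conversely, let $H\subset Co_0$ and $S=S_H(\Lambda)$, with $\rk S\leq20$ and $\rk S+l(A_S)<24$. Then $H$ acts faithfully by symplectic automorphisms on a manifold of \kn\ with Picard lattice $S$, for some $n$.
\end{enumerate}
\begin{proof}
Item (2) is \cite[Lemma 24]{mon}, \cite[Theorem 1.1]{fwz1} and \cite[Theorem 1.2]{fwz2}. Item (3) is \cite[Theorem 29]{mon} and its proof.

For (1) we recall the argument of \cite[Section 7.2]{tesi}, which also applies to bimeromorphic maps. The group fixes $\sigma_X$ and a class in the positive cone, so $S$ is negative definite, of rank at most $20$, and contained in $\Pic(X)$. A class of square $-2$ in $\Pic(X)$ has a nonzero effective multiple \cite{pex}. Since the sum of an $H$-orbit in $S$ is zero, $S$ contains no such class. The action extends to $L'$, fixing $v$, so $H$ is trivial on $A_S$ and $\rk S+l(A_S)\leq24$. A negative definite lattice with these properties is equivariantly isometric to a co-invariant lattice of $\Lambda$, by \cite[Appendix B.2]{ghv} and \cite[Corollary 4.19]{mm}.
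\end{proof}
\end{thm}

\section{Lattice theory}\label{sec:lat}

\subsection{Conjugation in the Conway group}

An isometry between two co-invariant sublattices of $\Lambda$ often does not extend to $\Lambda$. Nevertheless, its effect on the groups is always realized in $Co_0$.

\begin{thm}\label{thm:rigid}
Let $\iota_1,\iota_2\colon H\to Co_0$ be homomorphisms, with co-invariant lattices $S_1,S_2\subset\Lambda$. Suppose that there is an $H$-equivariant isometry $\alpha\colon S_1\to S_2$. Then there is $\gamma\in Co_0$ with $\iota_2(h)=\gamma\iota_1(h)\gamma^{-1}$ for all $h\in H$.
\begin{proof}
Let $\Pi=U\oplus\Lambda$, let $w$ be a standard isotropic generator of $U$, and let $Co_0$ act trivially on $U$. Let $O^+(\Pi)$ be the group preserving the positive cone. By Conway's theorem \cite[Chapter 27]{cs}, $O^+(\Pi)$ is the semidirect product of the normal subgroup generated by the reflections in vectors of square $-2$ with the stabilizer of $w$. The stabilizer acts on $w^\perp/w=\Lambda$. We obtain a homomorphism
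\[
\kappa\colon O^+(\Pi)\longrightarrow Co_0
\]
which is the identity on $Co_0$.

Since $S_1$ is primitive in $\Lambda$, we have
\[
l(A_{S_1})\leq24-\rk S_1=\rk\Pi-\rk S_1-2,
\]
and the complement of $S_1$ in $\Pi$ is indefinite. Under these conditions two primitive embeddings of $S_1$ in $\Pi$ differ by an isometry of $\Pi$ \cite[Theorem 1.14.4]{nik}. Hence $\alpha$ extends to some $\beta\in O(\Pi)$.

The isometries $\beta\iota_1(h)\beta^{-1}$ and $\iota_2(h)$ agree on $S_2$ and are both trivial on $S_2^\perp$, so they are equal. This remains true if we replace $\beta$ by $-\beta$, so we may assume $\beta\in O^+(\Pi)$. Now apply $\kappa$ and put $\gamma=\kappa(\beta)$.
\end{proof}
\end{thm}

\begin{oss}
The use of $\Pi$ to study automorphisms goes back to Borcherds \cite{bor}, and it is how the embeddings in $Co_0$ are constructed in \cite{ghv} and \cite{huy}. H\"ohn and Mason \cite{hm} checked by computer that the isometry classes of the invariant and co-invariant lattices determine their $Co_0$-orbit. What matters for us is that \bref{Theorem}{thm:rigid} concerns the homomorphisms, and not only their images.
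\end{oss}

\subsection{Invariant lattices of rank at least five}

H\"ohn and Mason listed the $290$ orbits of invariant sublattices of $\Lambda$. We need the following facts from \cite[Table 1]{hm}; for the inclusion in (2) see \cite[Section 3]{hm4}.

\begin{lem}\label{lem:table}
Let $R=T_H(\Lambda)$ have rank $t\geq5$, with $l(A_R)<t$. For a prime $p$ put $e_p=t-l(A_{R,p})$.
\begin{enumerate}
\item There is at most one prime with $e_p\leq2$.
\item If $e_p=1$, then $p=3$ and $R$ is one of the lattices numbered $35$ and $68$. The first has rank $6$, discriminant group $(\Z/3)^5$ and pointwise stabilizer $3^{1+4}{:}2$. The second has rank $5$ and discriminant group $\Z/2\times(\Z/3)^4$, and its pointwise stabilizer contains that of a lattice no.~$35$ with index $2$.
\item For these two lattices every isometry of $A_R$ is induced by an element of $Co_0$ preserving $R$.
\end{enumerate}
\end{lem}

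\begin{lem}\label{lem:short}
Let $W\subset\Lambda$ be the orthogonal complement of a lattice $R$ of type no.~$35$. Then every class in $A_W$ has a representative $y$ with $y^2>-4$.
\begin{proof}
Since $3R^\vee\subset R$, squares in $R^\vee$ lie in $\frac23\Z$. For $x\in\Lambda$ of square $-4$, write $x=x_R+x_W$ with $x_R\in R^\vee$ and $x_W\in W^\vee$. Put $z=-\frac32x_R^2$, a nonnegative integer.

The vectors of square $-4$ form a spherical $11$-design \cite[Chapter 3]{cs}. So for $j\leq5$ the mean value of $z^j$ on them is its mean value on the sphere, which is $6^j\prod_{i=0}^{j-1}\frac{6+2i}{24+2i}$. For $j=1,2,3,4$ this gives $\frac32$, $\frac{36}{13}$, $\frac{540}{91}$ and $\frac{1296}{91}$. Hence the polynomials
\[
z(z-2),\qquad z(z-1)(z-3),\qquad z(z-1)(z-2)(z-4)
\]
have mean values $-\frac3{13}$, $-\frac9{14}$ and $-\frac{48}{91}$. On the nonnegative integers they are negative only at $1$, $2$ and $3$ respectively, so $z$ takes each of these values.

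The three corresponding vectors $x_R$ are not in $R$, since $R$ has no vectors of square $-2$. Their classes take all three values of the discriminant form. By Witt's theorem and \bref{Lemma}{lem:table}(3), every nonzero class of $A_R$ is therefore of the form $[x_R]$ with $x^2=-4$. The matching class in $A_W$ is represented by $x_W$, and $x_W^2>-4$.
\end{proof}
\end{lem}

\subsection{From the Leech lattice to the Mukai lattice}

The next proof uses spinor norms and strong approximation, in the manner of Nikulin \cite{nik} and of Miranda and Morrison \cite{mimo}. The additional constraint here is that the isometry must fix a vector of divisibility $1$.

\begin{prop}\label{prop:lift}
Let $(H,\gamma)$ be admissible and let $S=S_H(\Lambda)$. There is a primitive embedding $S\subset L'$, with complement $T$, such that for infinitely many $n$ we can find $v\in T$ and $\Phi\in O(L')$ satisfying the following:
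\begin{itemize}
\item $v^2=2n-2$ and $\dv_T(v)=1$,
\item $\Phi(v)=v$ and $\Phi_{|S}=\pm\gamma_{|S}$,
\item $\det(\Phi_{|T})=1$ if $t=5$.
\end{itemize}
\begin{proof}
By (b) and \cite[Corollary 1.10.2]{nik} there is a lattice $T$ of signature $(4,t-4)$ with the discriminant form of $T_H(\Lambda)$. Gluing it to $S$ gives $L'$. Let $a\in O(A_T)$ correspond to $\gamma$. We must find $v$, and an isometry of $T$ which fixes $v$, induces $\pm a$, and has determinant $1$ if $t=5$.

Let $\theta$ be the spinor norm, normalized by $\theta(s_x)=x^2/2$ for the reflection $s_x$. If $x\in T_p$ and $x^2/2$ is a unit, then $s_x$ preserves $T_p$ and is discriminant preserving. On an even unimodular $\Z_p$-lattice of rank $2$ the form $x^2/2$ represents every unit. Therefore:
\begin{itemize}
\item[$(*)$] products of reflections in the vectors of a unimodular plane give discriminant preserving isometries with any determinant and any unit spinor norm.
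\end{itemize}

\emph{Local isometries.} Let $\Sigma$ be the set of primes dividing $2\det T$. For $p\in\Sigma$ write $T_p=E_p\oplus F_p$, where $E_p$ is unimodular and the pairing on $F_p$ is divisible by $p$. Then $E_p$ has rank $e_p$, and $e_2$ is even. By \cite[Theorem 1.9.5]{nik} the map $O(F_p)\to O(A_{T,p})$ is surjective, so $a$ lifts to some $a_p\in O(F_p)$.

If $t=5$ and $e_p=2$, then $F_p$ has rank $3$. This happens for at most one prime. After changing the sign of $a$ and of all its lifts, we may assume $\det a_p=-1$ at that prime.

Let $d$ be the product of the primes $p\in\Sigma$ for which $\theta(a_p)$ has odd valuation. Then $d\,\theta(a_p)$ is the class of a unit for every $p\in\Sigma$. We now choose two signs $\epsilon,\eta$, with $\epsilon=1$ if $t=5$, and for each $p\in\Sigma$ a primitive non-isotropic vector $v_p\in E_p$ and an isometry $b_p\in O(E_p)$ fixing $v_p$, such that
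\begin{equation}\label{eq:local}
\det(b_p\oplus a_p)=\epsilon,\qquad \theta(b_p\oplus a_p)=\eta d .
\end{equation}
The signs are decided by the only prime with $e_p\leq2$. If there is no such prime we take $\epsilon=\eta=1$.
\begin{itemize}
\item If $e_p=1$, then $p=3$. Let $v_3$ generate $E_3$, and put $b_3=1$ and $\epsilon=\det a_3$. Since $-1$ is not a square in $\Z_3$, one choice of $\eta$ satisfies \eqref{eq:local}. If $t=5$, then $A_{T,3}=\frac13F_3/F_3$, so (c) gives $\epsilon=1$.
\item If $e_p=2$, take $x\in E_p$ such that $x^2/2$ is a unit in the class $d\,\theta(a_p)$. Let $v_p$ generate $x^\perp\cap E_p$, and put $b_p=s_x$, $\eta=1$ and $\epsilon=-\det a_p$.
\item If $e_p\geq3$, split off a unimodular plane from $E_p$ and take $v_p$ in its complement. By $(*)$ we can solve \eqref{eq:local} for any $\epsilon$ and $\eta$.
\end{itemize}

\emph{The vector.} Fix a prime $q\notin\Sigma$. Choose $v\in T$ of positive square which is very close to $v_p$ for all $p\in\Sigma$, and which is nonzero and isotropic modulo $q$. This is possible because every congruence class contains positive vectors.

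For $p\in\Sigma$ some multiple $v'_p$ of $v$ by a $p$-adic unit is close to $v_p$ and has the same square. The isometry $u_p=s_{v_p+v'_p}s_{v_p}$ sends $v_p$ to $v'_p$. It is close to the identity, so it preserves $T_p$ and is discriminant preserving. Thus
\[
\varphi_p=u_p(b_p\oplus a_p)u_p^{-1}
\]
fixes $v$, induces $a$, and has determinant $\epsilon$ and spinor norm $\eta d$.

Dividing $v$ by an integer prime to $q$ and to $\Sigma$, we make it primitive. Then $\dv_T(v)=1$, and $q$ divides $v^2$. Varying $q$ gives infinitely many values of $n$. For $p\notin\Sigma$ the lattice $T_p$ is unimodular of rank at least $5$, so $v^\perp\cap T_p$ contains a unimodular plane. By $(*)$ there is again $\varphi_p\in O(T_p)$ fixing $v$, with determinant $\epsilon$ and spinor norm $\eta d$.

\emph{The global isometry.} The space $V=v^\perp\subset T\otimes\Q$ is indefinite of dimension at least $4$, so it represents every nonzero rational number. Hence some $\varphi_0\in O(V)$ has determinant $\epsilon$ and spinor norm $\eta d$.

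Let $O'$ denote the kernel of $(\det,\theta)$. By strong approximation \cite[104:4]{om}, $O'(V)$ is dense in the restricted product of the groups $O'(V\otimes\Q_p)$, which contains $(\varphi_0^{-1}\varphi_p)_p$. So there is $\varphi\in\varphi_0O'(V)$, extended by $\varphi(v)=v$, such that $\varphi_p^{-1}\varphi$ is a discriminant preserving isometry of $T_p$ for every $p$. Then $\varphi\in O(T)$ induces $a$ and has determinant $\epsilon$.
\end{proof}
\end{prop}

\section{Sporadic groups and non-symplectic automorphisms}\label{sec:spor}

\begin{proof}[Proof of \bref{Theorem}{thm:A}]
By \bref{Theorem}{thm:known}(2) it is enough to treat $G\subset\Bir(X)$ with $G_0$ finite and discriminant preserving. Let $\iota\colon G_0\to Co_0$ be as in \bref{Theorem}{thm:known}(1), and identify $S=S_{G_0}(X)$ with $S_{\iota(G_0)}(\Lambda)$.

An element $g\in G$ normalizes $G_0$, so it preserves $S$. The isometry $g_{|S}$ intertwines the two homomorphisms $h\mapsto\iota(h)$ and $h\mapsto\iota(ghg^{-1})$. By \bref{Theorem}{thm:rigid} there is $\gamma\in Co_0$ with
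\begin{equation}\label{eq:fusion}
\iota(ghg^{-1})=\gamma\,\iota(h)\,\gamma^{-1}\qquad\text{for all }h\in G_0 .
\end{equation}
Since $-1\notin\iota(G_0)$, this proves the first assertion.

By \bref{Lemma}{lem:cyclic} we may choose $g$ to generate $G/G_0$. Let $\widetilde G=G_0\rtimes\Z$, where the generator of $\Z$ acts as conjugation by $g$. Sending this generator to $g$ defines a surjection $\widetilde G\to G$. By \eqref{eq:fusion}, sending it to the class of $\gamma$ defines a homomorphism $\widetilde G\to Co_1$, whose image we call $\Gamma$.

Both maps are injective on $G_0$, which contains $[\widetilde G,\widetilde G]$. A surjection which is injective on the commutator subgroup is an isoclinism, because an element is central if and only if its image is. So $G$ and $\Gamma$ are both isoclinic to $\widetilde G$, which proves (1).

If $G$ is infinite, then $\widetilde G=G$, and the map $G\to Co_1\times G/G_0$ is injective. This proves (2).
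\end{proof}

\begin{oss}
Equation \eqref{eq:fusion} only uses that $g$ is an isometry of $H^2(X,\Z)$ normalizing $G_0$. So it also holds for antiholomorphic maps normalizing $G_0$, and for the monodromy of a family of couples $(X,G_0)$. Passing to the Hilbert square, we see that \bref{Theorem}{thm:A} applies to $K3$ surfaces too.
\end{oss}

\section{From isometries to automorphisms}\label{sec:conv}

\subsection{Automorphisms of infinite order}

The isometry $\Phi$ of \bref{Proposition}{prop:lift} need not preserve any Hodge structure. We correct it by an isometry which commutes with $H$. The method is Margulis's way of producing closed orbits from mixing \cite{marg}, and the resulting automorphisms are of the kind found by McMullen \cite{mcm}. The statement holds for every $n\geq2$.

\begin{prop}\label{prop:real}
Let $H\subset O(L)$ be a finite discriminant preserving group, and let $\Phi\in O(L)$ normalize $H$ and act as $\pm1$ on $A_L$. Suppose that the following hold:
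\begin{enumerate}
\item $S_H(L)$ is negative definite and contains no wall divisor.
\item $T_H(L)$ has rank at least $4$. If its rank is $4$, then $\Phi$ has determinant $1$ on it.
\end{enumerate}
Then there is a marked manifold $X$ of \kn\ with negative definite Picard lattice, on which $H$ acts by symplectic automorphisms. Moreover there is $f\in\Aut(X)$ such that $\chi(f)$ has infinite order and $fhf^{-1}=\Phi h\Phi^{-1}$ for all $h\in H$.
\begin{proof}
The space $V=T_H(L)\otimes\R$ has signature $(3,k)$ with $k\geq1$. Replacing $\Phi$ by $-\Phi$ if necessary, we may assume that it is a monodromy operator. Let $\varphi=\Phi_{|V}$. If $k=1$, then $\varphi$ lies in the identity component $SO^\circ(V)$, by (2).

Let $\Delta$ be the group of discriminant preserving isometries of $T_H(L)$ which lie in $SO^\circ(V)$. It is arithmetic, hence of finite covolume. Its elements extend, by the identity on $S_H(L)$, to monodromy operators of $L$ which commute with $H$.

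\emph{A real model.} Call a positive $3$-space in $V$ \emph{general} if it is orthogonal to no wall divisor. General spaces exist, since by (1) no wall divisor is orthogonal to $V$. They form an open set: wall divisors have bounded square, so only finitely many of them are orthogonal to some member of a compact family of positive $3$-spaces.

Choose an orthogonal decomposition $V=Y\oplus P\oplus N$, where $Y$ has signature $(1,1)$, $P$ is a positive plane and $Y\oplus P$ contains a general $3$-space. Then $N$ is negative definite of dimension $k-1$.

Choose $\mu\in SO(P)\times O(N)$, acting trivially on $Y$, in the same connected component of $O(V)$ as $\varphi$. We take it so that its eigenvalues on $P\oplus N$ are simple, and those on $P$ are not roots of unity. Let $y_+,y_-$ be an isotropic basis of $Y$. For $0<\varepsilon<1$ let
\[
\tau_\varepsilon=\diag(\varepsilon^{-1},1,\varepsilon)\qquad\text{on }\ \R y_+\oplus(P\oplus N)\oplus\R y_- .
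\]

\emph{An integral approximation.} The Lie group $SO^\circ(V)$ is simple with finite centre. By the Howe--Moore theorem \cite{homo} its action on $\Delta\backslash SO^\circ(V)$ is mixing. In particular, for nonempty open sets $\Omega_1,\Omega_2\subset SO^\circ(V)$, the set $\Delta\Omega_1$ meets $\Omega_2\tau_\varepsilon$ for all small $\varepsilon$.

Apply this to $\Omega_1=\varphi\,\Omega^{-1}\mu^{-1}$ and $\Omega_2=\Omega$, where $\Omega$ runs through a basis of neighbourhoods of the identity. We obtain $\beta_j\in\Delta$ with
\[
\psi_j:=\beta_j\varphi=u_j\,\mu\tau_{\varepsilon_j}\,u'_j,\qquad u_j\to1,\quad u'_j\to1,\quad\varepsilon_j\to0 .
\]

\emph{The eigenvalues.} The isometry $\psi_j$ is conjugate by $u'_j$ to $w_j\mu\tau_{\varepsilon_j}$, where $w_j=u'_ju_j\to1$. Put $B_j=\diag(\varepsilon_j,1,1)$. As $j\to\infty$ we have
\[
(w_j\mu\tau_{\varepsilon_j}-x)B_j=w_j\mu\diag(1,1,\varepsilon_j)-xB_j\ \longrightarrow\ \diag(1,\ \mu_{|P\oplus N}-x,\ -x).
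\]
The determinant of the limit is a polynomial in $x$ of degree $\dim V-1$ with simple roots. So for large $j$ the eigenvalues of $\psi_j$ are simple. One of them, $\lambda_j$, tends to infinity, the eigenvalue $\lambda_j^{-1}$ tends to $0$, and the others tend to the eigenvalues of $\mu$ on $P\oplus N$. These others have modulus $1$, because the spectrum is stable under $x\mapsto1/\overline x$.

Their eigenlines tend to the eigenlines of $\mu$ in $(P\oplus N)\otimes\C$. Indeed the kernels of the displayed matrices do, the limit of $B_j$ is the identity on $P\oplus N$, and $u'_j\to1$. The real plane $Y_j$ belonging to $\lambda_j^{\pm1}$ is the orthogonal complement of these eigenlines, so $Y_j\to Y$.

Let $\delta_j,\overline\delta_j$ be the eigenvalues which tend to those of $\mu_{|P}$, and let $P_j\to P$ be the corresponding real plane. There are only finitely many roots of unity of degree at most $23$. Hence we can fix $j$ so large that the following hold:
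\begin{itemize}
\item $\delta_j$ is not a root of unity,
\item $P_j$ is positive definite,
\item $Y_j\oplus P_j$ contains a general $3$-space.
\end{itemize}
Since $\psi_j$ is integral, Kronecker's theorem shows that $\delta_j$ is Galois conjugate to $\lambda_j$. As $\overline\delta_j=\delta_j^{-1}$, it is also conjugate to $\lambda_j^{-1}$.

\emph{The manifold.} Let $\sigma\in V\otimes\C$ be an eigenvector for $\delta_j$. Then $\sigma^2=0$ and $(\sigma,\overline\sigma)>0$, so $\sigma$ is the period of a marked manifold $X$. A class in $\Pic(X)$ is orthogonal to $\C\sigma$ and to the Galois conjugates of this line, hence to $Y_j\oplus P_j$. Therefore $\Pic(X)$ is negative definite and contains no wall divisor, and the K\"ahler cone of $X$ is its positive cone.

The elements of $H$ and $f=\beta_j\Phi$ are monodromy operators preserving $\C\sigma$. By \bref{Theorem}{thm:torelli} they are induced by automorphisms. Finally $H$ fixes $\sigma$, we have $\chi(f)=\delta_j$, and $\beta_j$ commutes with $H$.
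\end{proof}
\end{prop}

\subsection{The classification}

\begin{proof}[Proof of \bref{Theorem}{thm:B}]
\emph{Sufficiency.} Let $(H,\gamma)$ be admissible, and take $S$, $T$, $v$ and $\Phi$ from \bref{Proposition}{prop:lift}. Extend the action of $H$ from $S$ to $L'$ by the identity on $T$. Then $H$ and $\Phi$ fix $v$, so they are discriminant preserving on $L=v^\perp$. Conjugation by $\Phi$ acts on $H$ as $\gamma$ does.

The lattice $S=S_H(L)$ contains no wall divisor. Indeed, let $\rho=cv+y\in L'$ be as in \bref{Definition}{defn:wall}, with $0\neq y\in S\otimes\Q$. Then $cv\in T^\vee$, so $c\in\Z$ because $\dv_T(v)=1$. Since $0\leq c\leq\frac12$, we get $c=0$. Thus $\rho$ is a nonzero vector of $S\subset\Lambda$ with $\rho^2\geq-2$, which is absurd.

The lattice $T_H(L)=v^\perp\cap T$ has rank $t-1\geq4$, and $\Phi$ has determinant $1$ on it if $t=5$. So \bref{Proposition}{prop:real} applies. The group generated by $H$ and $f$ is $H\rtimes_\gamma\Z$, and its symplectic part is $H$.

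\emph{Necessity.} Let $G\subset\Aut(X)$ be infinite with $H=G_0$ finite. By \bref{Lemma}{lem:cyclic} we have $G=H\rtimes\langle f\rangle$, where $\delta=\chi(f)$ has infinite order. Embed $H$ in $Co_0$ as in \bref{Theorem}{thm:known}, and put $S=S_H(X)=S_H(\Lambda)$. By \eqref{eq:fusion} we have $G\cong H\rtimes_\gamma\Z$ for some $\gamma\in Co_0$.

The eigenvalues of $f$ on $T_H(X)$ include $\delta$, and hence its conjugates $\overline\delta$, $\lambda$ and $\lambda^{-1}$. So $t=1+\rk T_H(X)\geq5$, which is (a). Condition (b) is \bref{Theorem}{thm:known}(2).

It remains to arrange (c) when $T_H(\Lambda)$ is the lattice no.~$68$. By \bref{Lemma}{lem:table}(3), in this case $f_{|S}$ extends to an isometry of $\Lambda$, and we take this extension as $\gamma$. We must show that $f$ has determinant $1$ on $A_{S,3}$. Choose a marking, and let $T$ be the complement of $S$ in $L'$.

We claim that $\dv_T(v)$ is prime to $3$. Let $\widehat H\subset Co_0$ be the pointwise stabilizer of $T_H(\Lambda)$. It acts trivially on $A_S$, so it acts on $L'$ with invariant lattice $T$. Let $K\subset\widehat H$ be the subgroup of index $2$ given by \bref{Lemma}{lem:table}(2). Put $W=S_K(L')\subset S$ and $T'=T_K(L')$.

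Suppose that $3$ divides $\dv_{T'}(v)$. Then $v/3$ defines a nonzero class in $A_{T'}$. By \bref{Lemma}{lem:short} there is a nonzero $y\in W^\vee$ with $y^2>-4$ such that $\rho=v/3+y$ lies in $L'$. Since $L'$ is even, $\rho^2\geq-2$. Moreover $(\rho,v)=v^2/3$. So $S$ contains a wall divisor, contradicting \bref{Theorem}{thm:known}(2).

Hence some $x\in T'$ has $(x,v)$ prime to $3$. For $h\in\widehat H\setminus K$ the vector $x+h(x)$ lies in $T$, and its product with $v$ is $2(x,v)$. This proves the claim.

Since $e_3=1$, the pairing on $T/3T$ has rank $1$. By the claim $v$ is not in its radical, so $v^2$ is prime to $3$. Thus $L\otimes\Z_3$ is unimodular, and there is an $f$-equivariant isomorphism $A_{S,3}\cong A_{T_H(X),3}$. This group is $(\Z/3)^4$ and $T_H(X)$ has rank $4$, so it equals $\frac13T_H(X)/T_H(X)$. The determinant of $f$ on it is the reduction of $\delta\overline\delta\lambda\lambda^{-1}=1$.
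\end{proof}

\begin{proof}[Proof of \bref{Corollary}{cor:C}]
Let $\Pic(X)$ be negative definite and let $g$ be symplectic. For $x\in\Pic(X)^\perp$ the class $g(x)-x$ is orthogonal to $\sigma_X$. So it lies in $\Pic(X)\cap\Pic(X)^\perp=0$. Hence the symplectic part of $\Aut(X)$ embeds in the finite group $O(\Pic(X))$.

A finite group of automorphisms fixes a K\"ahler class, so its invariant lattice contains a positive vector. If the group were not symplectic, this vector would lie in $\Pic(X)$. Thus every finite subgroup of $\Aut(X)$ is symplectic.

The corollary now follows from \bref{Theorem}{thm:known} for finite groups, and from Theorems \ref{thm:A} and \ref{thm:B} for infinite ones, since the manifolds of \bref{Proposition}{prop:real} have negative definite Picard lattice.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}\label{ex:19}
There is a $K3$ surface with an automorphism of order $19$, see \cite{bh}. It induces an automorphism of order $19$ of each Hilbert scheme of points, while $19$ does not divide $|Co_1|$. So ``isoclinic'' cannot be replaced by ``isomorphic'' in \bref{Theorem}{thm:A}(1).
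\end{ex}

\begin{ex}\label{ex:nine}
Let $H=3^{1+4}$ be the Sylow $3$-subgroup of the pointwise stabilizer of the lattice no.~$35$. This lattice is also $T_H(\Lambda)$, since it is already the invariant lattice of the centre of $H$. The normalizer of $H$ in $Co_1$ is $3^{1+4}{:}Sp_4(3){:}2$, see \cite{atlas}. So some $\gamma\in Co_0$ of order $9$ normalizes $H$ and acts with order $9$ on $H/Z(H)$.

The couple $(H,\gamma)$ is admissible, hence $G=H\rtimes_\gamma\Z$ acts on manifolds of \kn. The quotient $G/Z(G)$ is a finite $3$-group. It maps onto the subgroup $3^4{:}9$ of $\Aut(H)$ generated by $\gamma$ and the inner automorphisms. So its order is at least $3^6$, and it has a cyclic quotient of order $9$.
\end{ex}

\begin{proof}[Proof of \bref{Theorem}{thm:D}]
Suppose that a maximal subgroup $M\subset Co_1$ contains a subgroup isoclinic to each of the groups of automorphisms in \bref{Theorem}{thm:A}. We will use the following observation. If $\Gamma$ is finite and $\Gamma/Z(\Gamma)$ is a nontrivial $p$-group, then $\Gamma$ is nilpotent, and its Sylow $p$-subgroup maps onto $\Gamma/Z(\Gamma)$ with nontrivial kernel.

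The simple group $L_2(11)$ acts on a fourfold of $K3^{[2]}$-type \cite[Section 4.5]{tesi}, so $11$ divides $|M|$. The group $Co_0$ contains an extraspecial group $5^{1+2}$ whose invariant lattice has rank $4$ and discriminant group $(\Z/5)^3$, see \cite[Sections 3 and 4]{hm4}. It acts by \bref{Theorem}{thm:known}(3), so $5^3$ divides $|M|$. The only maximal subgroups of $Co_1$ of order divisible by $5^3\cdot11$ are $Co_2$ and $Co_3$ \cite{atlas}.

By \bref{Example}{ex:nine}, $M$ contains a $3$-group of order at least $3^7$ with a cyclic quotient of order $9$. A Sylow $3$-subgroup of $Co_2$ has order $3^6$. A Sylow $3$-subgroup of $Co_3$ has order $3^7$, and it is the subgroup $3^5{:}3^2$ of $3^5{:}(2\times M_{11})$. This group is generated by elements of order $3$, so it has no cyclic quotient of order $9$. Both cases are therefore impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bht} A. Bayer, B. Hassett and Y. Tschinkel, \emph{Mori cones of holomorphic symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

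\bibitem{bm} A. Bayer and E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

\bibitem{bor} R. Borcherds, \emph{Automorphism groups of Lorentzian lattices}, J. Algebra 111 (1987).

\bibitem{bh} S. Brandhorst and T. Hofmann, \emph{Finite subgroups of automorphisms of K3 surfaces}, Forum Math. Sigma 11 (2023).

\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{cs} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, third edition, Springer, 1999.

\bibitem{fwz1} J. Fu, S. Wang and Z. Zheng, \emph{Finite symplectic automorphisms of hyperk\"ahler manifolds of $K3^{[n]}$-type act trivially on discriminant groups}, arXiv:2610.35916.

\bibitem{fwz2} J. Fu, S. Wang and Z. Zheng, \emph{A proof of Mongardi's conjecture on finite symplectic group actions on hyperk\"ahler manifolds of $K3^{[n]}$ type}, arXiv:2610.11109.

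\bibitem{ghv} M. Gaberdiel, S. Hohenegger and R. Volpato, \emph{Symmetries of K3 sigma models}, Commun. Number Theory Phys. 6 (2012).

\bibitem{hall} P. Hall, \emph{The classification of prime-power groups}, J. Reine Angew. Math. 182 (1940).

\bibitem{hm} G. H\"ohn and G. Mason, \emph{The 290 fixed-point sublattices of the Leech lattice}, J. Algebra 448 (2016).

\bibitem{hm4} G. H\"ohn and G. Mason, \emph{Finite groups of symplectic automorphisms of hyperk\"ahler manifolds of type $K3^{[2]}$}, Bull. Inst. Math. Acad. Sin. 14 (2019).

\bibitem{homo} R. Howe and C. Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. 32 (1979).

\bibitem{huy} D. Huybrechts, \emph{On derived categories of K3 surfaces, symplectic automorphisms and the Conway group}, Adv. Stud. Pure Math. 69 (2016).

\bibitem{kon} S. Kondo, \emph{Niemeier lattices, Mathieu groups, and finite groups of symplectic automorphisms of K3 surfaces}, Duke Math. J. 92 (1998).

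\bibitem{marg} G. A. Margulis, \emph{On some aspects of the theory of Anosov systems}, Springer, 2004.

\bibitem{mar} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, Springer Proc. Math. 8 (2011).

\bibitem{pex} E. Markman, \emph{Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections}, Kyoto J. Math. 53 (2013).

\bibitem{mm} L. Marquand and S. Muller, \emph{Finite groups of symplectic birational transformations of IHS manifolds of OG10 type}, arXiv:2310.06580.

\bibitem{mcm} C. T. McMullen, \emph{Dynamics on K3 surfaces: Salem numbers and Siegel disks}, J. Reine Angew. Math. 545 (2002).

\bibitem{mimo} R. Miranda and D. R. Morrison, \emph{Embeddings of integral quadratic forms}, manuscript, 2009.

\bibitem{tesi} G. Mongardi, \emph{Automorphisms of Hyperk\"ahler manifolds}, Ph.D. thesis, arXiv:1303.4670.

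\bibitem{cone} G. Mongardi, \emph{A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds}, Asian J. Math. 19 (2015).

\bibitem{mon} G. Mongardi, \emph{Towards a classification of symplectic automorphisms on manifolds of $K3^{[n]}$ type}, Math. Z. 282 (2016).

\bibitem{muk} S. Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. 94 (1988).

\bibitem{nik} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem{ogu} K. Oguiso, \emph{Bimeromorphic automorphism groups of non-projective hyperk\"ahler manifolds -- a note inspired by C. T. McMullen}, J. Differential Geom. 78 (2008).

\bibitem{om} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{waw} T. Wawak, \emph{Very symmetric hyper-K\"ahler fourfolds}, arXiv:2212.02900.

\end{thebibliography}

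\end{document}
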